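\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbf D}
\newcommand{\Hr}{\mathrm H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\lra}{\longrightarrow}

\title{Structure of Modules over Noether Normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an unmixed module over a complete local ring containing a field,
and let $s$ be the dimension of its non-Cohen--Macaulay locus. For $s=0$, a
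theorem of Goto says that over a suitable Noether normalization $M$ is a
direct sum of syzygies of the residue field. We show that this theorem extends
to small positive $s$ and does not extend to all $s$. If $s\le 2$, then $M$
becomes a direct sum of modules from an explicit finite list. If $s\le 3$, it
becomes the completion of a $\mathbb Z^d$-graded module, where $d=\dim M$. For
$s=7$ no finite list suffices over an infinite field, because a cross-ratio
survives every change of normalization. For $s=8$ there are modules which are
not multigraded over any normalization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\bf Introduction}

Let $R$ be a complete noetherian local ring of dimension $d$ with coefficient
field $k$, and let $M$ be a finite $R$-module all of whose associated primes
have dimension $d$. A system of parameters makes $M$ a torsion-free module
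over $A=k[[x_1,\dots,x_d]]$. This paper is about how simple that $A$-module
can be made by choosing the parameters well.

If $M$ is Cohen--Macaulay, it is free over $A$. If $M$ is Cohen--Macaulay away
from the closed point, Goto's structure theorem \cite{goto} provides
parameters for which $M$ is a direct sum of syzygy modules of $k$. These
modules are finite in number, and each is \emph{monomial}, i.e., the
completion of a $\mathbb Z^d$-graded module. One is led to two questions about
arbitrary $M$.

\begin{itemize}
\item[(F)] Is there a finite list of $A$-modules, depending only on $d$ and
$k$, such that every $M$ is a direct sum of members of the list for suitable
parameters?
\item[(M)] Is every $M$ monomial for suitable parameters?
\end{itemize}

The distance from Goto's situation is measured by the dimension $s(M)$ of the
non-Cohen--Macaulay locus, which is Cuong's polynomial type \cite{cuong}.
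Several parts of the theory for $s(M)=0$ are known to extend to all $M$.
Special systems of parameters yield Kawasaki's Macaulayfications
\cite{kawasaki}, and Cuong and Quy \cite{cq1,cq2} proved splitting theorems for
the local cohomology of quotients by sufficiently deep parameters. These
results do not describe $M$ itself as an $A$-module. We know of no earlier
answer to (F) or (M) for $s(M)>0$, and the formulation of the two questions is
our own.

We prove the following.

1) If $s(M)\le 2$, then (F) holds, with an explicit list of at most $7d+1$
modules. If $s(M)\le 3$, then (M) holds (cf.~Theorem~\ref{thm:positive}). A
normal domain has $s\le d-3$. Thus normal domains of dimension at most $5$ are
described by the list, and those of dimension $6$ are monomial.

2) If $k$ is infinite, the answer to (F) is no. It fails for reflexive modules
with $s(M)=7$ over regular rings of every dimension $d\ge 10$, and for rings
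$M=R$ of dimension $9$ (cf.~Theorems~\ref{thm:modules} and \ref{thm:rings}).

3) Over every field the answer to (M) is no. It fails for reflexive modules
with $s(M)=8$ over regular rings of every dimension $d\ge 11$, and for a ring
of dimension $10$ (same theorems).

We do not determine the exact thresholds. Question (F) remains open for
$3\le s(M)\le 6$, and (M) for $4\le s(M)\le 7$.

Both directions begin by replacing $M$ with a truncation of its Grothendieck
dual. This complex lives on the non-Cohen--Macaulay locus and determines $M$
up to free summands, an idea that goes back to Horrocks \cite{horrocks} and to
Auslander and Bridger \cite{ab}. By duality for finite maps it commutes with
change of normalization. For 1) we grade the complex one variable at a time,
using duality for a closed immersion, and arrive at a complex of Yanagawa's
squarefree modules \cite{yanagawa}. A step can be taken as long as the generic
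fiber has no moduli. Gabriel's theorem for $A_1$, $A_2$ and $D_4$ allows three
steps. For 2) and 3) we glue shifted Koszul syzygies supported in dimensions
$1,3,5,7$ along four linear forms in two variables. The cross-ratio of these
forms can be recovered from any finite direct image.

\subsection{Conventions}\label{ss:conv}
\begin{enumerate}
\item We fix a field $k$ and set $A_d=k[[x_1,\dots,x_d]]$. Unadorned tensor
products are over $k$. Maps between quotients of such rings are local
$k$-algebra maps, and $\varphi_*$ is restriction of scalars along $\varphi$.
\item Let $R$ be a $d$-dimensional quotient of some $A_n$. A
\emph{normalization} of $R$ is a finite map $\varphi\colon A_d\to R$. A finite
$R$-module $M\ne 0$ is \emph{unmixed} if $\dim R/\fq=d$ for all its associated
primes $\fq$. In that case the non-free locus of $\varphi_*M$ is the image of
the non-Cohen--Macaulay locus of $M$, and so has dimension $s(M)$.
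\item For a noetherian ring $S$, $\D(S)$ is the bounded derived category of
finitely generated left $S$-modules. Indexing is cohomological, and $\tau$
denotes canonical truncation.
\item A module, or an object of $\D(A_d)$, is \emph{monomial} if it is
isomorphic to $A_d\otimes_{k[x]}X$. Here $X$ is a finite
$\mathbb Z^d$-graded $k[x_1,\dots,x_d]$-module, or a bounded complex of such
modules with differentials of degree zero.
\end{enumerate}

\section{\bf The deficiency complex}

\subsection{Change of normalization}
Let $\omega_R^\bullet$ be the normalized dualizing complex of $R$, and let
$d=\dim R$. For a finite $R$-module $M$ set
$$
\delta(M)=\tau^{\ge 1}\bigl(\RHom_R(M,\omega_R^\bullet)[-d]\bigr).
$$
For $R=A=A_d$ this is $\tau^{\ge1}\RHom_A(M,A)$, whose support is the non-free
locus of $M$. If $\varphi\colon R'\to R$ is finite, duality
\cite[III.6, V.2]{RD} gives
\begin{equation}\label{eq:dual}
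\varphi_*\RHom_R(M,\omega_R^\bullet)\simeq
\RHom_{R'}(\varphi_*M,\omega_{R'}^\bullet).
\end{equation}
Since $\varphi_*$ is exact, every normalization $\varphi$ of $R$ satisfies
\begin{equation}\label{eq:delta}
\delta(\varphi_*M)\simeq\varphi_*\delta(M).
\end{equation}

\subsection{Recovering the module}
Let $A=A_d$ and write $(-)^*=\Hom_A(-,A)$. Each $P\in\D(A)$ is represented by a
bounded minimal complex $G$ of finite free modules, unique up to isomorphism.
Set
$$
\Sigma(P)=\coker\bigl((G^1)^*\to (G^0)^*\bigr).
$$
This commutes with finite direct sums. The next result is a form of the
correspondence in \cite{horrocks,ab}.

\begin{prop}\label{prop:sigma}
Let $M$ be a finite $A$-module and $P\in\D(A)$.
\begin{itemize}
\item[(a)] $M$ is the direct sum of $\Sigma(\delta(M))$ and a free module.
\item[(b)] $M$ is monomial if and only if $\delta(M)$ is monomial.
\item[(c)] Suppose that $\Hr^iP=0$ for $i\le0$ and that the support of
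$\Hr^iP$ has codimension at least $i+2$ for all $i$. Then $\Sigma(P)$ is
reflexive and $\delta(\Sigma(P))\simeq P$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $F\to M$ be a finite free resolution. Splice a finite free resolution
of $M^*=\Hr^0(F^*)$ onto $F^*$ in negative degrees. The resulting complex $G'$
represents $\delta(M)$, and $M=\coker((G'^{\,1})^*\to (G'^{\,0})^*)$. Now $G'$
is the direct sum of a minimal complex and shifts of $A\xrightarrow{1}A$. Each
of the latter contributes $0$ or $A$ to the cokernel.

(b) A bounded complex of finite graded modules has a bounded minimal graded
free resolution, and its completion is minimal. Hence $\delta$ and $\Sigma$
preserve monomial objects. Now use (a).

(c) The spectral sequence $\Ext^q_A(\Hr^iP,A)\Rightarrow\Hr^{q-i}(G^*)$ gives
$\Hr^j(G^*)=0$ for $j\le1$. The part of $G^*$ in degrees $\le0$ is therefore a
resolution of $\Sigma(P)$, whence
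$\delta(\Sigma(P))\simeq\tau^{\ge1}G\simeq P$. Moreover the sequence
$$
0\lra\Sigma(P)\lra (G^{-1})^*\lra (G^{-2})^*
$$
is exact, so $\Sigma(P)$ is reflexive.
\end{proof}

\section{\bf The structure theorem}

\subsection{Two lemmas}
The first lemma is standard.

\begin{lem}\label{lem:torsion}
Let $S$ be a module-finite algebra over a commutative noetherian ring $B$, and
let $I\subset B$ be an ideal. If the cohomology of $N\in\D(S)$ is killed by a
power of $I$, then $N$ is isomorphic to a bounded complex of finite modules
killed by a power of $I$.
\end{lem}

\begin{proof}
Take $N$ bounded with finite terms and, after a shift, zero in degrees $\le0$.
Let $Z^i\subset N^i$ be the cycles. By Artin--Rees and the hypothesis there is
a $c$ such that
$$
I^{n+c}N^i\cap Z^i\subset \partial(I^nN^{i-1})
\qquad\text{for all $i$ and all $n\ge0$.}
$$
The modules $I^{ci}N^i+\partial(I^{c(i-1)}N^{i-1})$, $i\ge1$, then form an
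acyclic subcomplex. Divide by it.
\end{proof}

Let $\Lambda$ be the path algebra over $k$ of the quiver $0\to1$. A
$\Lambda\otimes S$-module is a homomorphism $N_0\to N_1$ of $S$-modules. A
$\Lambda^{\otimes r}$-module is a commutative cube of vector spaces $Q_F$,
$F\subset\{1,\dots,r\}$, with maps $Q_F\to Q_{F'}$ for $F\subset F'$.

\begin{lem}\label{lem:dynkin}
Let $\Gamma=\Lambda^{\otimes r}$ with $r=0,1$ or $2$. Up to shift,
$\D(\Gamma)$ has $1$, $3$ or $12$ indecomposable objects respectively. For
every field extension $K$ of $k$, each object of $\D(\Gamma\otimes K)$ is
isomorphic to $P_0\otimes K$ for some $P_0\in\D(\Gamma)$.
\end{lem}

\begin{proof}
Over the path algebra of a Dynkin quiver every bounded complex is a sum of
shifted modules. By Gabriel's theorem \cite{gabriel}, over any field the
indecomposable modules correspond by dimension vector to the positive roots,
and have only scalar endomorphisms. Thus extension of scalars is a bijection
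on indecomposables. This settles $r=0,1$.

For $r=2$ let $P_F$ be the projective module at the vertex $F$, and let $J$ be
the radical of $P_\emptyset$. From the exact sequence
$0\to P_{12}\to P_1\oplus P_2\to J\to0$ one sees that
$P_1\oplus P_2\oplus J\oplus P_\emptyset$ is a tilting module. Its
endomorphism algebra is the path algebra of the quiver of type $D_4$ with
arrows $P_1\to J$, $P_2\to J$, $J\to P_\emptyset$. The derived tensor product
with a tilting module is an equivalence \cite[Chapter III]{happel}, and it
commutes with extension of scalars. Finally, $D_4$ has twelve positive roots.
\end{proof}

\subsection{Grading one variable}
For a homomorphism $g\colon N_0\to N_1$ of finite $S$-modules, define a finite
$S[[z]]$-module by
$$
T(g)=N_0\oplus zN_1[[z]],\qquad z\cdot(n,h)=(0,\;zg(n)+zh).
$$
The functor $T$ is exact, so it induces
$T\colon\D(\Lambda\otimes S)\to\D(S[[z]])$. It commutes with restriction of
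scalars along finite maps $S'\to S$.

\begin{prop}\label{prop:step}
Let $\Gamma$ be as in Lemma~\textup{\ref{lem:dynkin}}, let $B=A_n$ with
$n\ge1$, and let $P\in\D(\Gamma\otimes B)$. There are a normalization
$\psi\colon C[[z]]\to B$, with $C=A_{n-1}$, and an object
$Q\in\D(\Lambda\otimes\Gamma\otimes C)$ such that $\psi_*P\simeq T(Q)$.
\end{prop}

\begin{proof}
Let $K$ be the fraction field of $B$. Choose $P_0\in\D(\Gamma)$ and an
isomorphism $P_0\otimes K\simeq P\otimes_BK$. Morphisms in
$\D(\Gamma\otimes B)$ commute with localization. Hence a nonzero multiple of
this isomorphism comes from a map $P_0\otimes B\to P$. Its cone $N$ has
torsion cohomology. By Lemma~\ref{lem:torsion} we may assume that the terms of
$N$ are killed by a nonzero element $z$ of the maximal ideal.

Extend $z$ to a system of parameters. This gives a normalization
$\psi\colon C[[z]]\to B$, over which $B$ is free. Put $S=\Gamma\otimes C$ and
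let $i\colon S[[z]]\to S$ be the quotient map. We may regard $N$ as a complex
of $S$-modules, and $\psi_*(P_0\otimes B)\simeq G[[z]]$, where $G$ is a finite
sum of copies of $P_0\otimes C$. So we have a triangle
\begin{equation}\label{eq:triangle}
G[[z]]\lra\psi_*P\lra i_*N\xrightarrow{\ w\ }G[[z]][1].
\end{equation}
Let $e\colon i_*G\to G[[z]][1]$ be the connecting map of
\begin{equation}\label{eq:universal}
0\lra G[[z]]\xrightarrow{\ z\ }G[[z]]\lra i_*G\lra0.
\end{equation}
The right adjoint of $i_*$ is $\RHom_{S[[z]]}(S,-)$. We claim that the map
$$
G\lra\RHom_{S[[z]]}(S,G[[z]])[1]
$$
adjoint to $e$ is an isomorphism. It is enough to check this for a module $G$.
Then $\Ext^q(S,G[[z]])$ vanishes for $q\ne1$ and is killed by $z$ for $q=1$.
The long exact sequence of \eqref{eq:universal} shows that
$G=\Hom(S,i_*G)\to\Ext^1(S,G[[z]])$ is bijective, as claimed.

It follows that $w=e\circ i_*g$ for a morphism $g\colon N\to G$ in $\D(S)$.
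After replacing $N$ by a quasi-isomorphic bounded complex, $g$ is a chain map,
i.e., an object $Q$ of $\D(\Lambda\otimes S)$. The exact sequence
$$
0\lra zG[[z]]\lra T(Q)\lra i_*N\lra0
$$
is the pull-back of \eqref{eq:universal} along $g$, so its connecting map is
$w$. Comparison with \eqref{eq:triangle} gives $T(Q)\simeq\psi_*P$.
\end{proof}

\subsection{Small non-Cohen--Macaulay locus}
Applying $T$ once for each factor $\Lambda$ gives a functor
$T_s\colon\D(\Lambda^{\otimes s})\to\D(A_s)$. On a cube $Q$ it is
$$
T_s(Q)=\prod_{a\in\mathbb N^s}Q_{\operatorname{supp}(a)}\,x^a ,
$$
the completion of a squarefree module in the sense of \cite{yanagawa}. In
particular the values of $T_s$ are monomial.

\begin{prop}\label{prop:three}
Let $s\le3$ and $P\in\D(A_s)$. There are a normalization $\psi$ of $A_s$ and an
object $Q\in\D(\Lambda^{\otimes s})$ with $\psi_*P\simeq T_s(Q)$.
\end{prop}

\begin{proof}
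Let $0\le r<s$. Suppose that over a normalization $C_r[[z_1,\dots,z_r]]$, with
$C_r\simeq A_{s-r}$, the complex $P$ is obtained by $r$ applications of $T$
from some $Q_r\in\D(\Lambda^{\otimes r}\otimes C_r)$. This holds for $r=0$.
Since $r\le2$, Proposition~\ref{prop:step} gives a normalization
$C_{r+1}[[z_{r+1}]]\to C_r$ over which $Q_r\simeq T(Q_{r+1})$. As $T$ commutes
with restriction of scalars, the supposition holds for $r+1$.
\end{proof}

Let $B=A_2$, and let $\mathcal L$ be the set of the following seven objects of
$\D(B)$:
$$
B,\quad B/(x_1),\quad B/(x_2),\quad k,\quad B/(x_1x_2),\quad (x_1,x_2),\quad
\bigl[B^2\xrightarrow{(x_1,\,x_2)}B\bigr].
$$
The last one sits in degrees $-1$ and $0$. Every $T_2(Q)$ is a sum of shifts
of members of $\mathcal L$. Indeed, consider the nine tensor products of two
indecomposable $\Lambda$-modules, together with $P_\emptyset/P_{12}$, $J$ and
$[P_1\oplus P_2\to P_\emptyset]$. Their images under $T_2$ are the members of
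$\mathcal L$, which are indecomposable. No two of the twelve objects are
isomorphic up to shift. By Lemma~\ref{lem:dynkin} they are all the
indecomposables.

\begin{thm}\label{thm:positive}
Let $M$ be an unmixed $R$-module, and let $d=\dim R\ge2$.
\begin{itemize}
\item[(a)] If $s(M)\le3$, then $\varphi_*M$ is monomial for some normalization
$\varphi$.
\item[(b)] If $s(M)\le2$, then for some normalization $\varphi$ the module
$\varphi_*M$ is a direct sum of copies of $A_d$ and of the modules
$$
\Sigma(X[-i]),\qquad X\in\mathcal L,\quad 1\le i\le d.
$$
Here $X$ is regarded as a complex over $A_d$ through
$A_2=A_d/(x_3,\dots,x_d)$.
\item[(c)] If $s(M)\le1$, then for some normalization $\varphi$ the module
$\varphi_*M$ is a direct sum of syzygies of $k$ and of $A_d/(x_2,\dots,x_d)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $s$ be $\min(3,d)$, $2$ or $1$ in the respective cases. After a first
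normalization we may assume $R=A_d$. The support of $\delta(M)$ has dimension
at most $s$. So there is a system of parameters
$t_1,\dots,t_s,y_{s+1},\dots,y_d$ whose last $d-s$ members kill the cohomology
of $\delta(M)$. By Lemma~\ref{lem:torsion}, after replacing the $y_i$ by
powers we may assume that they kill the terms of $\delta(M)$. Over $k[[t,y]]$,
the complex $\delta(M)$ then comes from a complex $P$ over the quotient
$k[[t]]$.

Apply Proposition~\ref{prop:three} to $P$, and adjoin the $y_i$ to the
resulting parameters of $k[[t]]$. By \eqref{eq:delta}, this gives a
normalization $\varphi$ such that $\delta(\varphi_*M)$ is $T_s(Q)$, regarded
as a complex over $A_d$ through $A_s=A_d/(x_{s+1},\dots,x_d)$. This complex is
monomial, and (a) follows from Proposition~\ref{prop:sigma}(b).

In case (b), $T_2(Q)$ is a sum of complexes $X[-i]$ with $X\in\mathcal L$. Its
cohomology lies in degrees $1,\dots,d$, so $1\le i\le d$. Now apply
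Proposition~\ref{prop:sigma}(a).

In case (c) only $X=k$ and $X=A_1$ occur. If $c$ is the codimension of $X$, the
self-duality of the Koszul complex identifies $\Sigma(X[-i])$ with the
$(c-i)$-th syzygy of $X$ for $i\le c$, and with $0$ for $i>c$. The module
$A_d$ is the $d$-th syzygy of $k$.
\end{proof}

\section{\bf A cross-ratio preserved by finite maps}

\subsection{The invariant}
Let $(O,\fm)$ be a noetherian local ring and $P\in\D(O)$. Put $W=\tau^{<0}P$.
Call $P$ \emph{admissible} if the natural map
$$
\End_{\D(O)}(W)\lra\prod_{j\ge1}\End_O(\Hr^{-j}W)
$$
is bijective. In that case there is a unique $\varepsilon_j\in\End(W)$ which is
the identity on $\Hr^{-j}W$ and zero on the other cohomology modules. Let
$Z=\Hr^1_\fm(W)$, let $\iota\colon Z\to\Hr^1_\fm(P)$ be the natural map, and set
$$
L=\ker\iota,\qquad
\Pi=\iota^{-1}\Bigl(\bigcap_n\fm^n\,\Hr^1_\fm(P)\Bigr).
$$
The $\varepsilon_j$ act on $Z$. Define
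$\Theta(P)\subset\varepsilon_1Z\oplus\varepsilon_1Z$ to be the submodule of
pairs $(\varepsilon_1\ell,\varepsilon_1\ell')$, with $\ell,\ell'\in L$, for
which some $\pi\in\Pi$ satisfies
\begin{equation}\label{eq:theta}
\varepsilon_1\pi=0,\qquad\varepsilon_2\pi=\varepsilon_2\ell,\qquad
\varepsilon_3\pi=\varepsilon_3\ell'.
\end{equation}
An isomorphism of admissible complexes respects all these data.

\begin{lem}\label{lem:theta}
\begin{itemize}
\item[(a)] If $P_1\oplus P_2$ is admissible, so are $P_1$ and $P_2$, and
$\Theta(P_1\oplus P_2)=\Theta(P_1)\oplus\Theta(P_2)$.
\item[(b)] Let $O\to O'$ be a flat local map of noetherian local rings such
that $\fm O'$ is the maximal ideal. If $P\otimes_OO'$ is admissible, so is
$P$, and the formation of $Z$, $\varepsilon_j$ and $\Theta$ commutes with
$-\otimes_OO'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The map defining admissibility is the direct sum of four maps, one for
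each block of a $2\times2$ matrix. Each is therefore bijective, and the
$\varepsilon_j$ are block diagonal. The remaining constructions commute with
direct sums.

(b) Endomorphism modules and local cohomology commute with flat base change.
Faithful flatness then gives the first assertion. The module $H=\Hr^1_\fm(P)$
is artinian, so the chain $\fm^nH$ is eventually constant, and its
intersection commutes with base change. All the other constructions are
kernels and images.
\end{proof}

\subsection{The examples}
Let $C$ be $k$ or $k[[u]]$. Let $e=\dim C$, let $\kappa$ be the fraction field
of $C$, and let $\lambda\in C$. Put
$$
B=C[[t_1,\dots,t_7]],\qquad \ft=(t_1,\dots,t_7),\qquad
B_j=C[[t_1,\dots,t_{2j+1}]]\quad(0\le j\le3).
$$
We regard $C$ and the $B_j$ as quotients of $B$. Let $N_j$ be the $(j+1)$-th
syzygy of $C$ in its Koszul resolution over $B_j$. Thus $N_0=t_1B_0$. Each
$N_j$ is a faithful $B_j$-module, free at the primes not containing $\ft$. The
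resolution gives a morphism $\eta_j\colon C\to N_j[j+1]$ in $\D(B)$. Define
$P_\lambda\in\D(B)$ by a triangle
\begin{equation}\label{eq:P}
\bigoplus_{j=0}^3N_j[j]\lra P_\lambda\lra C^2\xrightarrow{\ \eta\ }
\bigoplus_{j=0}^3N_j[j+1],\qquad
\eta=\begin{pmatrix}0&\eta_0\\ \eta_1&0\\ \eta_2&\eta_2\\
\eta_3&\lambda\eta_3\end{pmatrix}.
\end{equation}
Then $\tau^{<0}P_\lambda\simeq\bigoplus_{j=1}^3N_j[j]$, and $\Hr^0P_\lambda$ is
an extension of $C^2$ by $N_0$. So $P_\lambda$ has cohomology only in degrees
$-j$ with $0\le j\le3$, and
\begin{equation}\label{eq:dims}
\dim\Hr^{-j}P_\lambda=2j+1+e.
\end{equation}

\begin{prop}\label{prop:compute}
Let $\psi\colon A=A_d\to B$ be any finite map. Put $\fp=\psi^{-1}(\ft)$,
$O=A_\fp$ and $P=(\psi_*P_\lambda)_\fp$. Then $P$ is admissible. There is an
$O$-linear identification $\varepsilon_1Z=\kappa$ under which $\Theta(P)$ is
the graph of multiplication by $\lambda$.
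\end{prop}

\begin{proof}
The primes $\fq$ of $B$ over $\fp$ all have $\dim B/\fq=e$. Local cohomology
over $O$ is the direct sum of the local cohomologies at the closed points of
the rings $B_\fq$. If $\fq\ne\ft$, then $(N_j)_\fq$ is zero or free over a
regular local ring of dimension $2j+1$. At $\fq=\ft$ the Koszul resolution
gives the following.
\begin{itemize}
\item For $j\ge1$, the module $(N_j)_\ft$ has depth $j+1$, and $\eta_j$
identifies its $(j+1)$-th local cohomology with $\kappa$.
\item The first local cohomology $E$ of $(N_0)_\ft$ satisfies $t_1E=E$, and
$\eta_0$ embeds $\kappa$ in $E$.
\end{itemize}

For admissibility we must show that
$\Ext_O^{j-i}((N_i)_\fp,(N_j)_\fp)=0$ for distinct $i,j\in\{1,2,3\}$. This is
clear if $j<i$. For $j>i$ it suffices, by \cite[1.2.10]{bh}, to show that
$(N_j)_\fr$ has depth greater than $j-i$ for every prime $\fr\subset\fp$ of $A$
in the support of $N_i$. If $\fr=\fp$, the depth is $j+1$. Otherwise
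$$
e<\dim A/\fr\le2i+1+e.
$$
Every prime of $B_j$ over $\fr$ then has height at least $2(j-i)$ and does not
contain $\ft$. Hence the depth is at least $2(j-i)>j-i$. This proves
admissibility. It also shows that the $\varepsilon_j$ are the projections onto
the summands $N_j[j]$.

The primes $\fq\ne\ft$ contribute nothing to $Z$, since $j+1<2j+1$ for $j\ge1$.
So $Z=\kappa^3$, with the $\varepsilon_j$ acting as the coordinate
projections. By \eqref{eq:P}, the summand of $\Hr^1_\fm(P)$ belonging to $\ft$
is
$$
H=(E\oplus\kappa^3)\big/
\bigl\{(\eta_0(b);\,a,\;a+b,\;a+\lambda b)\ :\ a,b\in\kappa\bigr\},
$$
and $\iota$ is induced by the inclusion of $\kappa^3$. The ideal $\fp B_\ft$ is
$\ft$-primary, so $\bigcap_n\fp^nH=\bigcap_n\ft^nH$ is the image of $E$.
Therefore
$$
L=\kappa\,(1,1,1),\qquad\Pi=\kappa\,(1,1,1)+\kappa\,(0,1,\lambda).
$$
The solutions of \eqref{eq:theta} are $\pi=b(0,1,\lambda)$, $\ell=b(1,1,1)$ and
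$\ell'=\lambda b(1,1,1)$, with $b\in\kappa$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:complexes}
Let $A=A_d$.
\begin{itemize}
\item[(a)] Let $C=k$, and let $\mathcal S$ be a set of objects of $\D(A)$.
Suppose that for every $\lambda\in k$ there is a finite map
$\psi\colon A\to B$ such that $\psi_*P_\lambda$ is a finite direct sum of
members of $\mathcal S$. Then the cardinality of $\mathcal S$ is at least that
of $k$.
\item[(b)] Let $C=k[[u]]$ and $\lambda=u$. Then $\psi_*P_u$ is not monomial
for any finite map $\psi\colon A\to B$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Here $O=A$, and $\Theta(\psi_*P_\lambda)$ is one-dimensional over $k$. By
Lemma~\ref{lem:theta}(a), some admissible $X\in\mathcal S$ has $\Theta(X)$
spanned by a pair $(v,\lambda v)$ with $v\ne0$. This condition on $X$
determines $\lambda$.

(b) Suppose $\psi_*P_u\simeq A\otimes_{k[x]}X$ with $X$ graded. Then the module
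$\psi_*N_1=\Hr^{-1}(\psi_*P_u)$ is monomial. Since $\dim B_1=4$,
\eqref{eq:dual} gives
$$
\Ext_A^{d-3}(\psi_*N_1,A)\simeq\psi_*\Ext^1_{B_1}(N_1,B_1)\simeq\psi_*C.
$$
The annihilator $\fp$ of this module is therefore generated by monomials. As
$\fp$ is a prime of dimension one, we may assume $\fp=(x_1,\dots,x_{d-1})$.

Let $X_0$ be the part of $X[1/x_d]$ of degree zero in $x_d$. It is a bounded
complex of finite $k[x_1,\dots,x_{d-1}]$-modules, and
$X[1/x_d]\simeq X_0\otimes k[x_d^{\pm1}]$. Let $O_0$ be the local ring of
$k[x_1,\dots,x_{d-1}]$ at the origin, and let $P_0$ be the localization of
$X_0$. In the notation of Proposition~\ref{prop:compute} we have
$P\simeq P_0\otimes_{O_0}O$, and Lemma~\ref{lem:theta}(b) applies to
$O_0\to O$.

The $O$-module $\kappa$ has finite length. By faithful flatness, $\Theta(P_0)$
is the graph of an endomorphism $\theta_0$ of an $O_0$-module of finite
length, and $\theta_0\otimes1$ is multiplication by $u$ on $\kappa=k((u))$. An
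$O_0$-module of finite length is finite-dimensional over $k$. Hence
$\theta_0$, and with it $u$, satisfies a nonzero polynomial over $k$. This is
impossible.
\end{proof}

\subsection{Modules and rings}

\begin{thm}\label{thm:modules}
\begin{itemize}
\item[(a)] Let $d\ge10$. There are reflexive $A_d$-modules $M_\lambda$,
$\lambda\in k$, with $s(M_\lambda)=7$ and the following property. If
$\mathcal S$ is a set of finite $A_d$-modules such that each $M_\lambda$
becomes a direct sum of members of $\mathcal S$ over some normalization, then
the cardinality of $\mathcal S$ is at least that of $k$.
\item[(b)] Let $d\ge11$. There is a reflexive $A_d$-module $M$ with $s(M)=8$
which is not monomial over any normalization.
\end{itemize}
\end{thm}

\begin{proof}
Take $C=k$ in (a), and $C=k[[u]]$, $\lambda=u$ in (b). In both cases
$d\ge10+e$. Choose a surjection $A_d\to B$, and regard $P_\lambda[-4]$ as a
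complex over $A_d$. By \eqref{eq:dims}, its cohomology lies in degrees
$1\le i\le4$, and in degree $i$ it has codimension
$$
d-(9-2i+e)\ge2i+1\ge i+2.
$$
By Proposition~\ref{prop:sigma}(c), the module
$M_\lambda=\Sigma(P_\lambda[-4])$ is reflexive and
$\delta(M_\lambda)\simeq P_\lambda[-4]$. In particular $s(M_\lambda)=7+e$.

Let $\varphi$ be a normalization of $A_d$, and let $\psi$ be its composite with
$A_d\to B$. Then $\psi$ is finite, and \eqref{eq:delta} gives
$\delta(\varphi_*M_\lambda)[4]\simeq\psi_*P_\lambda$. Since $\delta$ preserves
direct sums and monomial objects, Proposition~\ref{prop:complexes} gives both
assertions.
\end{proof}

The same phenomena occur for $M=R$.

\begin{thm}\label{thm:rings}
There are unmixed complete local rings $R_\lambda$, $\lambda\in k$, of
dimension $9$ which, as modules over themselves, have the property stated in
Theorem~\textup{\ref{thm:modules}(a)}. There is an unmixed complete local ring
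of dimension $10$ which is not a monomial module over any normalization.
\end{thm}

\begin{proof}
Take $C$ and $\lambda$ as before. Let $A=A_{11+e}$, and choose a surjection
$A\to B$. By \eqref{eq:dims}, the complex $P_\lambda[-5]$ satisfies the
hypotheses of Proposition~\ref{prop:sigma}(c). Put
$M=\Sigma(P_\lambda[-5])$.

A finite torsion-free module over a noetherian normal domain has a free
submodule whose quotient is isomorphic to an ideal
\cite[VII, \S4, no.~9, Theorem 6]{bourbaki}. So there is an exact sequence
$0\to F\to M\to I\to0$ with $F$ free. Dividing $I$ by a greatest common
divisor, we may assume that it lies in no prime of height one. Put
$R_\lambda=A/I$. The long exact sequences for $\Ext$ give
$$
\tau^{\ge3}\RHom_A(R_\lambda,A)\simeq
\bigl(\tau^{\ge2}\RHom_A(M,A)\bigr)[-1]\simeq P_\lambda[-6].
$$
Thus $R_\lambda\ne0$, and for $h\ge3$ the module $\Ext^h_A(R_\lambda,A)$ has
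codimension greater than $h$. An associated prime of $R_\lambda$ of height $h$
lies in the support of that module. Hence all associated primes have height
two, and $R_\lambda$ is unmixed of dimension $9+e$. By \eqref{eq:dual},
$\delta(R_\lambda)\simeq P_\lambda[-4]$ as a complex of $A$-modules.

Let $\varphi\colon A_{9+e}\to R_\lambda$ be a normalization. Lift it to a map
into $A$, and let $\psi$ be the composite of the lift with $A\to B$. By
\eqref{eq:delta}, $\delta(\varphi_*R_\lambda)[4]\simeq\psi_*P_\lambda$. In
particular $\psi_*N_3$ is a finite module. Since $N_3$ is a faithful
$B$-module, $\psi$ is finite. Proposition~\ref{prop:complexes} now applies as
before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M.~Auslander and M.~Bridger, \emph{Stable module theory},
Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{bourbaki} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7},
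Springer, 1989.

\bibitem{bh} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge
University Press, 1993.

\bibitem{cuong} N.~T.~Cuong, \emph{On the dimension of the
non-Cohen--Macaulay locus of local rings admitting dualizing complexes},
Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 479--488.

\bibitem{cq1} N.~T.~Cuong and P.~H.~Quy, \emph{A splitting theorem for local
cohomology and its applications}, J. Algebra \textbf{331} (2011), 512--522.

\bibitem{cq2} N.~T.~Cuong and P.~H.~Quy, \emph{On the structure of finitely
generated modules and the unmixed degrees}, J. Pure Appl. Algebra
\textbf{226} (2022).

\bibitem{gabriel} P.~Gabriel, \emph{Unzerlegbare Darstellungen I},
Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{goto} S.~Goto, \emph{Maximal Buchsbaum modules over regular local
rings and a structure theorem for generalized Cohen--Macaulay modules},
Adv. Stud. Pure Math. \textbf{11} (1987), 39--64.

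\bibitem{happel} D.~Happel, \emph{Triangulated categories in the
representation theory of finite dimensional algebras}, London Math. Soc.
Lecture Note Ser. \textbf{119}, 1988.

\bibitem{RD} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in
Math. \textbf{20}, Springer, 1966.

\bibitem{horrocks} G.~Horrocks, \emph{Vector bundles on the punctured spectrum
of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem{kawasaki} T.~Kawasaki, \emph{On Macaulayfication of Noetherian
schemes}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2517--2552.

\bibitem{yanagawa} K.~Yanagawa, \emph{Alexander duality for Stanley--Reisner
rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225}
(2000), 630--645.

\end{thebibliography}
\end{document}
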